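\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sharp spectral estimates on K\"ahler hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal constant in Gromov's spectral gap theorem in every degree. If a complete K\"ahler manifold of dimension $n$ has K\"ahler form $d\theta$ with $|\theta|\le c$, then its Hodge Laplacian on $k$-forms is at least $(n-k)^2/4c^2$, and equality holds in every bidegree on complex hyperbolic space. This settles a problem left open by Cho, Choi and Lee. The result is a special case of a sharp Akizuki--Nakano type estimate for vector bundles whose curvature term may be negative. We also obtain optimal growth rates for harmonic forms, bounds for the Betti numbers of finite coverings, and a sharp Hardy inequality for forms on K\"ahler manifolds of nonpositive curvature.
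\end{abstract}

\maketitle

\section{Introduction}

The $L^2$ cohomology of the Bergman metric on a strictly pseudoconvex domain vanishes outside the middle degree, by a theorem of Donnelly and Fefferman \cite{DF83}. Gromov \cite{Gro91} showed that such vanishing has a simple source. Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$, and suppose that $\omega=d\theta$ for a smooth real $1$-form with $|\theta|\le c$. Then the Hodge Laplacian satisfies
\begin{equation}\label{gromov}
\Delta\ge \frac{c_{n,k}}{c^2}\quad\text{on $k$-forms, for any $k\ne n$,}
\end{equation}
where $c_{n,k}>0$ depends only on $n$ and $k$. This spectral gap underlies his proof of the Hopf sign conjecture for compact K\"ahler manifolds of negative curvature. We refer to \cite{Bal06} for an exposition and to \cite{Don94,McN02,CX01,JZ00} for further developments.

The size of the constant in \eqref{gromov} was studied recently by Cho, Choi and Lee \cite{CCL26}. They proved that $n^2/4$ is the optimal value for $k=0$. For $0<k<n$ they obtained the admissible value
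\begin{equation}\label{ccl}
\frac14\left(\frac{(n-k)!\,(\lceil k/2\rceil+1)!}{(n-\lfloor k/2\rfloor)!}\right)^4 ,
\end{equation}
which never exceeds $1/4$ and equals $4/n^4$ on $1$-forms. The survey \cite[Section~3]{CC26} notes that these constants do not seem to be sharp, and the optimal value in positive degree was left open.

In this paper we show that the optimal value is $(n-k)^2/4$ for every $k\neq n$. The proofs in \cite{Gro91,CCL26} pass through the Lefschetz isomorphism $\omega^{n-k}\wedge\bullet$, whose distortion produces the factorials in \eqref{ccl}. We avoid this map and argue in two steps.
\begin{enumerate}
\item[(a)] For every real number $s$, the form $s\omega$ is the curvature of a connection on the trivial line bundle. After twisting by this bundle, the curvature term in the Bochner--Kodaira--Nakano identity changes by the scalar $s(k-n)$.
\item[(b)] The twisted and untwisted Dolbeault--Dirac operators differ by an operator of norm at most $|s|c$.
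\end{enumerate}
The gain in (a) is of order $\sqrt{|s|}$ and the loss in (b) is of order $|s|$. The best choice of $s$ turns out to lose nothing on complex hyperbolic space.

The argument allows coefficients in a Hermitian holomorphic vector bundle $E$. We write $\lambda^{p,q}(X,E)$ for the bottom of the spectrum of $2(\bp\bp^*+\bp^*\bp)$ on $E$-valued $(p,q)$-forms. For the trivial bundle this operator is $\Delta$, and we write $\lambda^{p,q}(X)$. Our main result is

\begin{theorem}\label{main}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$ such that $\omega=d\theta$ and $|\theta|\le c$. Let $E$ be a Hermitian holomorphic vector bundle on $X$, and let $m=|n-p-q|\ge1$. Suppose that
\[
[\sq\Theta(E),\Lambda]\ge b\quad\text{on $E$-valued $(p,q)$-forms,}
\]
where $b$ is a real constant with $|b|\le m^2/2c^2$. Then
\begin{equation}\label{mainineq}
\lambda^{p,q}(X,E)\ge\left(\frac{m}{2c}+\frac{bc}{m}\right)^2 .
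\end{equation}
In particular, $H^{p,q}_{(2)}(X,E)=0$ if $b>-m^2/2c^2$.
\end{theorem}

\noindent At the endpoint $b=m^2/2c^2$ the right-hand side is $2b$, which is the classical Akizuki--Nakano bound. At $b=0$ we obtain the sharp form of Gromov's theorem.

\begin{corollary}\label{gap}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$ such that $\omega=d\theta$ and $|\theta|\le c$. Then
\[
\Delta\ge\frac{(n-k)^2}{4c^2}\quad\text{on $k$-forms, for any $k\neq n$.}
\]
On $n$-forms, the spectrum of $\Delta$ is contained in $\{0\}\cup[1/4c^2,\infty)$.
\end{corollary}

\noindent The second main result shows that none of these bounds can be improved, in any dimension or bidegree and for any admissible $b$.

\begin{theorem}\label{sharp}
Let $\Omega=\{\rho<0\}$ be a bounded domain in $\C^n$, where $\rho$ is a smooth defining function which is strictly plurisubharmonic near $\overline\Omega$. Equip $\Omega$ with the complete K\"ahler metric $\omega=-\frac{\sq}{2}\p\bp\log(-\rho)$. Then $\omega=d\theta$ with $|\theta|\le1/2$, and
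\[
\lambda^{p,q}(\Omega)=(n-p-q)^2\quad\text{for any $p+q\ne n$.}
\]
For $p+q=n$, the bottom of the nonzero spectrum on $(p,q)$-forms is $1$. Moreover, for any $p+q\ne n$ and $|b|\le2m^2$, there is a Hermitian line bundle on $\Omega$ which satisfies the hypothesis of Theorem \ref{main} and gives equality in \eqref{mainineq} with $c=1/2$.
\end{theorem}

\noindent\textbf{Remark.} The choice $\rho=|z|^2-1$ gives the complex hyperbolic space $\B^n$ of holomorphic sectional curvature $-4$, whose spectrum on forms is known from harmonic analysis \cite{Ped99}. For functions, the equality on a general $\Omega$ is due to Li and Tran \cite{LT10}. For $k=n\pm1$ the constant $1/4$ is already given by \cite{CCL26}, where the middle degree is also treated. Thus Corollary \ref{gap} is new for $2\le|n-k|\le n-1$. For instance, on $1$-forms it replaces $4/n^4$ by $(n-1)^2/4$.

\medskip

\noindent\textbf{Remark.} The ingredients of the proof are classical. Twisting by real multiples of $\omega$ was introduced by Gromov \cite{Gro91}, following Vafa and Witten, for the \emph{non-vanishing} half of his theorem. Here it is used for the vanishing half. When $\theta$ comes from a plurisubharmonic potential, the twist is a change of weight. Absorbing such a weight into the operator is the idea behind the proofs of the Donnelly--Fefferman estimate by Berndtsson and Charpentier \cite{BC00} and by B\l ocki \cite{Blo04}, which concern bidegree $(n,q)$ on pseudoconvex domains. Vanishing theorems for bundles of small curvature on K\"ahler hyperbolic manifolds were obtained by Huang \cite{Hua21}.

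\medskip

Theorem \ref{main} has several direct consequences. The first is a Nakano vanishing theorem which tolerates negative curvature.

\begin{corollary}\label{nakano}
Let $(X,\omega)$ be as in Theorem \ref{main}. Suppose that $\sq\Theta(E)+a\,\omega\otimes\mathrm{Id}_E$ is Nakano semipositive for a constant $a\ge0$. Then
\[
H^{n,q}_{(2)}(X,E)=0\quad\text{for any $q>2ac^2$.}
\]
\end{corollary}

\noindent The second extends to all degrees the bounds for functions in \cite[Theorem~1.5]{CCL26} and \cite[Section~4]{CC26}.

\begin{corollary}\label{mckean}
Let $K>0$ and $k\neq n$. Then $\Delta\ge K(n-k)^2/4$ on $k$-forms in each of the following cases.
\begin{enumerate}
\item $X$ is a simply connected complete K\"ahler manifold of dimension $n$ with sectional curvature at most $-K$.
\item $X$ is a bounded symmetric domain of dimension $n$, with a complete K\"ahler--Einstein metric of holomorphic sectional curvature at most $-K$.
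\end{enumerate}
\end{corollary}

The twisted operators also yield an exact identity, which can be localized and does not require $\theta$ to be bounded. It gives the following monotonicity formula.

\begin{theorem}\label{price}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$, and let $r$ be the distance from a point $x$. Suppose that $\omega=d\theta$ and $|\theta|\le a(r)$, where $a$ is continuous, nondecreasing, and positive on $(0,\infty)$. Let $u$ be a smooth $(p,q)$-form with $du=d^*u=0$, and let $m=|n-p-q|\ge1$. Then
\[
R\longmapsto\exp\left(-m\int_1^R\frac{dt}{a(t)}\right)\int_{B(x,R)}|u|^2\,dV
\]
is nondecreasing on $(0,\infty)$.
\end{theorem}

\noindent Thus the mass of a nonzero $u$ grows at least like $e^{mR/c}$ if $|\theta|\le c$, and at least like $R^{2m}$ if $X$ is simply connected with nonpositive sectional curvature. Both rates are optimal, by Example \ref{growth}.

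For a compact manifold $M$ with universal covering $\widetilde M$, let $R(M)$ be the supremum of all $R$ such that every ball of radius $R$ in $\widetilde M$ maps injectively to $M$.

\begin{corollary}\label{betti}
Let $(M_0,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $k\ne n$. There is a constant $C$ with the following properties, for every connected finite covering $M\to M_0$ of degree $N$ with $R(M)\ge1$.
\begin{enumerate}
\item If $\omega=d\theta$ on $\widetilde M_0$ with $|\theta|\le c$, then $b_k(M)\le CN\,e^{-|n-k|R(M)/c}$.
\item If $M_0$ has nonpositive sectional curvature, then $b_k(M)\le CN\,R(M)^{-2|n-k|}$.
\end{enumerate}
The exponent in $(2)$ is optimal for every $n$ and $k$.
\end{corollary}

\noindent\textbf{Remark.} Monotonicity formulas of this type go back to Price \cite{Pri83}. Di Cerbo and Stern \cite{DS22,DS} used them to bound Betti numbers under curvature hypotheses and for rank one locally symmetric spaces, and we deduce Corollary \ref{betti} from Theorem \ref{price} by their method. Theorem \ref{price} itself makes no assumption on the curvature.

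\medskip

Our last application sharpens the vanishing theorem of Cao--Xavier \cite{CX01} and Jost--Zuo \cite{JZ00} in the case of nonpositive curvature.

\begin{corollary}\label{hardy}
Let $X$ be a simply connected complete K\"ahler manifold of dimension $n$ with nonpositive sectional curvature, and let $r$ be the distance from a point. If $|n-k|\ge2$, then every compactly supported smooth $k$-form $u$ satisfies
\[
(|n-k|-1)^2\int_X\frac{|u|^2}{r^2}\,dV\le\|du\|^2+\|d^*u\|^2 .
\]
The constant is optimal for every such $n$ and $k$.
\end{corollary}

\section{Preliminaries}

\subsection{The Bochner--Kodaira--Nakano identity}
Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$. Norms of complex forms are the Hermitian extensions of the Riemannian norms. Thus $|dz_j|^2=2$ for $\omega=\frac{\sq}{2}\sum dz_j\wedge d\bar z_j$, and
\[
|\xi^{1,0}|^2=|\xi^{0,1}|^2=\tfrac12|\xi|^2
\]
for every real $1$-form $\xi$. We use $|\cdot|$ for pointwise norms, and $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for $L^2$ norms and inner products. Let $L=\omega\wedge\bullet$ and $\Lambda=L^*$, so that $[L,\Lambda]=k-n$ on $k$-forms.

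Let $E$ be a Hermitian holomorphic vector bundle, with Chern connection $\nabla=\nabla'+\bp$ and curvature $\Theta(E)$. We set
\[
D=\sqrt2\,(\bp+\bp^*),\qquad D'=\sqrt2\,(\nabla'+\nabla'^*).
\]

\begin{lemma}[{\cite[Chapter VII, \S1]{Dem}}]\label{bkn}
Every compactly supported smooth $E$-valued form $u$ satisfies
\[
\|Du\|^2=\|D'u\|^2+2\la[\sq\Theta(E),\Lambda]u,u\ra .
\]
\end{lemma}

\noindent For the trivial bundle we have $D^2=D'^2=\Delta$, and hence
\begin{equation}\label{energy}
\|Du\|^2=\|D'u\|^2=\|du\|^2+\|d^*u\|^2 .
\end{equation}

For a complex $1$-form $\xi$, let $e(\xi)=\xi\wedge\bullet$. Then
\begin{equation}\label{cliff}
e(\xi)^2=0,\qquad e(\xi)e(\xi)^*+e(\xi)^*e(\xi)=|\xi|^2 .
\end{equation}
If $f$ is a real function, then $[D,f]=\sqrt2\,\bigl(e(\bp f)-e(\bp f)^*\bigr)$, and $[D',f]$ is given by the same formula with $\p f$. Both are skew-Hermitian endomorphisms with square $-|df|^2$. Therefore
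\begin{equation}\label{symbol}
\bigl|[D,f]u\bigr|=\bigl|[D',f]u\bigr|=|df|\,|u| .
\end{equation}

\subsection{$L^2$ cohomology and the bottom of the spectrum}
Suppose that $X$ is complete. Then $D^2$ is essentially self-adjoint, and compactly supported smooth forms are dense in its form domain \cite[Chapter VIII, \S3]{Dem}. Hence
\begin{equation}\label{rayleigh}
\lambda^{p,q}(X,E)=\inf\frac{\|Du\|^2}{\|u\|^2},
\end{equation}
where $u$ runs over the nonzero compactly supported smooth $E$-valued $(p,q)$-forms. We write $H^{p,q}_{(2)}(X,E)$ for the space of $\bp$-closed $L^2$ forms, modulo those of the form $\bp v$ with $v$ in $L^2$. If $\lambda^{p,q}(X,E)>0$, then $D^2$ is invertible in this bidegree and $H^{p,q}_{(2)}(X,E)=0$.

The conjugate-linear Hodge star operator is an isometry commuting with $D^2$, so
\begin{equation}\label{serre}
\lambda^{p,q}(X,E)=\lambda^{n-p,n-q}(X,E^*).
\end{equation}
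For the trivial bundle, let $S^{p,q}$ be the nonzero spectrum of $2\bp^*\bp$ on $(p,q)$-forms. It is also the nonzero spectrum of $2\bp\bp^*$ on $(p,q+1)$-forms. By the Hodge decomposition,
\begin{equation}\label{split}
\operatorname{spec}\bigl(\Delta\text{ on $(p,q)$-forms}\bigr)\setminus\{0\}=S^{p,q}\cup S^{p,q-1},
\end{equation}
where $S^{p,-1}=S^{p,n}=\emptyset$.

\subsection{Primitives of the K\"ahler form}
The next lemma is well known (see \cite{Gro91,CX01,JZ00} and \cite[Proposition~8.4]{Bal06}). We recall the proof because we need the constants.

\begin{lemma}\label{primitive}
Let $X$ be a simply connected complete K\"ahler manifold with nonpositive sectional curvature, and let $r$ be the distance from a point $x$. Then $\omega=d\theta$ with $|\theta|\le r/2$. If the sectional curvature is at most $-K<0$, then also $|\theta|\le1/\sqrt K$.
\end{lemma}

\begin{proof}
Apply the Poincar\'e lemma in normal coordinates at $x$. Let $\gamma:[0,r]\to X$ be a unit speed geodesic from $x$, and let $V$ be a tangent vector at $\gamma(r)$. The resulting primitive is
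\[
\theta(V)=\int_0^r\omega(\dot\gamma(t),Y(t))\,dt,
\]
where $Y$ is the Jacobi field with $Y(0)=0$ and $Y(r)=V$. Since $\theta(\dot\gamma)=0$, we may assume that $V\perp\dot\gamma$. Rauch's theorem gives $|Y(t)|\le(t/r)|V|$ in the first case, and $|Y(t)|\le|V|\sinh(\sqrt Kt)/\sinh(\sqrt Kr)$ in the second. Now integrate, using $|\omega(\dot\gamma,Y)|\le|Y|$.
\end{proof}

\section{A family of twisted Dirac operators}

Throughout this section $\omega=d\theta$, where $\theta$ is a smooth real $1$-form which need not be bounded. Define Hermitian endomorphisms of the bundle of $E$-valued forms by
\begin{align*}
A&=\sqrt2\,\bigl(e(-\sq\,\theta^{0,1})+e(-\sq\,\theta^{0,1})^*\bigr),\\
A'&=\sqrt2\,\bigl(e(-\sq\,\theta^{1,0})+e(-\sq\,\theta^{1,0})^*\bigr).
\end{align*}
By \eqref{cliff} we have $A^2=A'^2=|\theta|^2$, so
\begin{equation}\label{normA}
|Au|=|A'u|=|\theta|\,|u| .
\end{equation}

\begin{theorem}\label{twist}
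For every $s\in\R$ and every compactly supported smooth $E$-valued $k$-form $u$,
\begin{equation}\label{twisted}
\|(D+sA)u\|^2=\|(D'+sA')u\|^2+2\la[\sq\Theta(E),\Lambda]u,u\ra+2s(k-n)\|u\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Consider the connection $\nabla_s=\nabla-\sq\,s\theta$ on $E$. It is compatible with the metric, because $s\theta$ is real. Since $d\theta$ has type $(1,1)$, we have $\bp\theta^{0,1}=0$. So locally $\theta^{0,1}=\bp g$ for a smooth function $g$, and the $(0,1)$-part of $\nabla_s$ is
\[
\bp-\sq\,s\,e(\theta^{0,1})=\exp(\sq\,sg)\circ\bp\circ\exp(-\sq\,sg).
\]
This operator therefore defines a new holomorphic structure $E_s$ on the smooth Hermitian bundle $E$, and $\nabla_s$ is the Chern connection of $E_s$. Its curvature is
\[
\sq\Theta(E_s)=\sq\Theta(E)+s\,\omega\otimes\mathrm{Id}_E .
\]
The operators $D$ and $D'$ of $E_s$ are $D+sA$ and $D'+sA'$. Now \eqref{twisted} is Lemma \ref{bkn} for $E_s$, because $[sL,\Lambda]=s(k-n)$ on $k$-forms.
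\end{proof}

\noindent Both sides of \eqref{twisted} are polynomials in $s$. Comparing the linear terms gives the identity
\begin{equation}\label{linear}
(k-n)\|u\|^2=\re\la Du,Au\ra-\re\la D'u,A'u\ra .
\end{equation}
We shall use it in the following localized form.

\begin{proposition}\label{local}
Let $u$ be a smooth $k$-form and let $f\ge0$ be a locally Lipschitz function. Suppose that $u$ or $f$ has compact support. Then
\begin{multline}\label{weighted}
|n-k|\int_Xf^2|u|^2\,dV\le\int_Xf^2|\theta|\,|u|\,\bigl(|Du|+|D'u|\bigr)\,dV\\
+2\int_Xf\,|df|\,|\theta|\,|u|^2\,dV .
\end{multline}
\end{proposition}

\begin{proof}
The form $fu$ is Lipschitz with compact support. It is a limit in $W^{1,2}$ of smooth forms supported in a fixed compact set, so \eqref{linear} holds for $fu$. By \eqref{symbol}, almost everywhere
\[
|D(fu)|\le f|Du|+|df|\,|u|,\qquad|D'(fu)|\le f|D'u|+|df|\,|u| .
\]
By \eqref{normA}, we have $|A(fu)|=|A'(fu)|=f|\theta|\,|u|$. Inserting these bounds in \eqref{linear} gives \eqref{weighted}.
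\end{proof}

\section{Sharp spectral estimates}

We now prove the two main theorems, together with Corollaries \ref{gap}, \ref{nakano} and \ref{mckean}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=p+q$, and let $u$ be a compactly supported smooth $E$-valued $(p,q)$-form. Put
\[
t=\frac{m}{2c^2}-\frac bm .
\]
Then $t\ge0$, because $b\le m^2/2c^2$. Choose $s=\pm t$ so that $s(k-n)=tm$. Discarding the first term on the right of \eqref{twisted}, we obtain
\[
\|(D+sA)u\|^2\ge2(b+tm)\|u\|^2=\frac{m^2}{c^2}\|u\|^2 .
\]
On the other hand, $\|sAu\|\le tc\|u\|$ by \eqref{normA}. Hence
\[
\|Du\|\ge\left(\frac mc-tc\right)\|u\|=\left(\frac m{2c}+\frac{bc}m\right)\|u\| .
\]
The last coefficient is nonnegative, and it is positive when $b>-m^2/2c^2$. The theorem follows from \eqref{rayleigh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
The operator $\Delta$ preserves bidegrees, so the first assertion is Theorem \ref{main} for the trivial bundle with $b=0$. Let $p+q=n$. By \eqref{split}, the sets $S^{p,q}$ and $S^{p,q-1}$ lie in the spectrum of $\Delta$ in degrees $n+1$ and $n-1$ respectively. Hence both lie in $[1/4c^2,\infty)$, and \eqref{split} gives the second assertion.
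\end{proof}

\begin{proof}[Proof of Corollary \ref{nakano}]
A Nakano semipositive tensor $\Psi$ satisfies $[\Psi,\Lambda]\ge0$ in bidegree $(n,q)$ \cite[Chapter VII, \S7]{Dem}. Thus $[\sq\Theta(E),\Lambda]\ge-aq$ in this bidegree. Apply Theorem \ref{main} with $m=q$ and $b=-aq$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mckean}]
In case (1), Lemma \ref{primitive} gives a primitive with $|\theta|^2\le1/K$. In case (2), the infimum of $\sup|\theta|^2$ over all primitives is $1/K_0$, where $-K_0\le-K$ is the supremum of the holomorphic sectional curvature. This is a result of Kai--Ohsawa \cite{KO07} and Choi--Lee--Seo, stated in \cite[Section~4]{CC26}. In both cases we apply Corollary \ref{gap}.
\end{proof}

To prove optimality, we first construct test forms on the Siegel domain
\[
S=\{(z,w)\in\C^{n-1}\times\C:\ y:=\im w-|z|^2>0\}
\]
with the metric
\[
\omega_S=-\frac{\sq}2\p\bp\log y=\frac{\sq}2\Biggl(\frac1y\sum_{j=1}^{n-1}dz_j\wedge d\bar z_j+\frac{\p y\wedge\bp y}{y^2}\Biggr).
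\]
For $\sigma\in\R$, let $F_\sigma$ be the trivial line bundle on $S$ with the metric $y^{\sigma/2}$.

\begin{lemma}\label{siegel}
If $m=n-p-q\ge1$, then $\lambda^{p,q}(S,F_\sigma)\le(m-\sigma/2)^2$.
\end{lemma}

\begin{proof}
The forms $dz_j/\sqrt y$ and $\p y/y$ make up an orthogonal coframe, and each has squared norm $2$. In particular $|dy|=2y$. Let $x=\re w$. In the coordinates $(z,x,y)$, the volume form is a constant multiple of $y^{-n-1}\,d\mu(z)\,dx\,dy$, where $\mu$ is Lebesgue measure.

Since $k:=p+q\le n-1$, we can define
\[
\alpha=dz_1\wedge\cdots\wedge dz_p\wedge d\bar z_{p+1}\wedge\cdots\wedge d\bar z_{p+q}.
\]
This form is closed. It is primitive, because the two sets of indices are disjoint. By the K\"ahler identity $[\Lambda,\p]=\sq\,\bp^*$, it satisfies $\bp^*\alpha=0$ for the trivial metric. Passing to the metric of $F_\sigma$ changes $\bp^*$ by a multiple of $e(\bp\log y)^*$, which also annihilates $\alpha$. Hence $D\alpha=0$ on $F_\sigma$, and \eqref{symbol} gives
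\begin{equation}\label{test}
|D(f\alpha)|=|df|\,|\alpha|
\end{equation}
for every real function $f$. Here $|\alpha|^2=2^ky^{k+\sigma/2}$.

Put $\beta=m/2-\sigma/4$. Choose nonzero real functions $\chi\in C_c^\infty(\R)$ and $\eta\in C_c^\infty(\C^{n-1}\times\R)$, and for $T\ge1$ set
\[
f_T=y^\beta\chi(\log y)\,\eta_T,\qquad\eta_T(z,x)=\eta(z/T,x/T^2).
\]
Then $f_T\alpha$ has compact support in $S$. The exponent $\beta$ is chosen so that, with $\tau=\log y$,
\[
y^{2\beta}|\alpha|^2\,dV=\text{const}\cdot d\mu(z)\,dx\,d\tau .
\]
On the support of $f_T$, the function $y$ stays in a fixed compact interval and $|z|=O(T)$. There we have $|dz_j|=O(1)$. We also have $|dx|=O(T)$, because $dw=2\sq\,(\p y+\sum\bar z_j\,dz_j)$. Therefore $|d\eta_T|=O(1/T)$ on this support. Moreover,
\[
|d(y^\beta\chi(\log y))|=2y^\beta\,|\beta\chi(\tau)+\chi'(\tau)| .
\]
By \eqref{test}, it follows that
\[
\lim_{T\to\infty}\frac{\|D(f_T\alpha)\|^2}{\|f_T\alpha\|^2}
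=\frac{4\int(\beta\chi+\chi')^2\,d\tau}{\int\chi^2\,d\tau}
=4\beta^2+\frac{4\int\chi'^2\,d\tau}{\int\chi^2\,d\tau}.
\]
Dilating $\chi$ makes the last term arbitrarily small, and $4\beta^2=(m-\sigma/2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\varphi=-\log(-\rho)$. Then
\[
\omega=\frac{\sq}2\left(\frac{\p\bp\rho}{-\rho}+\p\varphi\wedge\bp\varphi\right)\ge\frac{\sq}2\,\p\varphi\wedge\bp\varphi ,
\]
so $|\p\varphi|^2\le2$ and $|d\varphi|\le2$. Since $\varphi$ is an exhaustion function, $\omega$ is complete. The real form $\theta=\frac{\sq}4(\bp-\p)\varphi$ satisfies $d\theta=\omega$ and $|\theta|=|d\varphi|/4\le1/2$.

Let $E_\sigma$ be the trivial line bundle on $\Omega$ with the metric $(-\rho)^{\sigma/2}$, so that $\sq\Theta(E_\sigma)=\sigma\omega$. Suppose first that $m=n-p-q\ge1$ and $|\sigma|\le2m$. On $(p,q)$-forms we have $[\sq\Theta(E_\sigma),\Lambda]=-\sigma m$. Theorem \ref{main} with $c=1/2$ and $b=-\sigma m$ gives
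\begin{equation}\label{lower}
\lambda^{p,q}(\Omega,E_\sigma)\ge(m-\sigma/2)^2 .
\end{equation}

For the opposite inequality, fix a point of $\p\Omega$. Absorbing the holomorphic quadratic part of $\rho$ into the last coordinate and normalizing the Levi form, we find local holomorphic coordinates $(z,w)$ centered at this point such that
\[
-\rho=\im w-|z|^2+O\bigl(|z|^3+|z||w|+|w|^2\bigr).
\]
Let $\delta_\varepsilon(z,w)=(\varepsilon z,\varepsilon^2w)$. As $\varepsilon\to0$, the functions $-\varepsilon^{-2}\rho\circ\delta_\varepsilon$ converge to $y$, with all derivatives, uniformly on compact sets. Hence $\delta_\varepsilon$ maps any given compact subset of $S$ into $\Omega$ when $\varepsilon$ is small. On such a subset, $\delta_\varepsilon^*\omega$ converges smoothly to $\omega_S$, and the metric of $\delta_\varepsilon^*E_\sigma$, multiplied by the constant $\varepsilon^{-\sigma}$, converges smoothly to that of $F_\sigma$. Thus the Rayleigh quotient of a compactly supported $(p,q)$-form on $S$ is the limit of the Rayleigh quotients of its images in $\Omega$. By \eqref{rayleigh} and Lemma \ref{siegel}, equality holds in \eqref{lower}.

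As $\sigma$ runs over $[-2m,2m]$, the constant $b=-\sigma m$ runs over $[-2m^2,2m^2]$. This proves the last assertion of the theorem for $p+q<n$. In the complementary bidegree $(n-p,n-q)$, the bundle $E_\sigma^*=E_{-\sigma}$ has the same curvature term $-\sigma m$, so the case of degrees greater than $n$ follows from \eqref{serre}. Taking $\sigma=0$ gives $\lambda^{p,q}(\Omega)=(n-p-q)^2$ for all $p+q\neq n$.

Finally, let $p+q=n$. By complex conjugation we may assume that $q\ge1$. We have shown that $\lambda^{p,q-1}(\Omega)=1$, so $1\in S^{p,q-1}\cup S^{p,q-2}$ by \eqref{split}. The set $S^{p,q-2}$ is empty or lies in the spectrum of $\Delta$ in degree $n-2$, which is contained in $[4,\infty)$. Hence $1\in S^{p,q-1}$, and $1$ belongs to the spectrum on $(p,q)$-forms. By Corollary \ref{gap}, there is no smaller positive point in this spectrum.
\end{proof}

\begin{remark}
For $\sigma=2m$ the proof gives $\lambda^{p,q}(\Omega,E_\sigma)=0$. So a spectral gap can fail at the threshold $b=-m^2/2c^2$.
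\end{remark}

\section{Applications}

In this section we deduce the remaining statements of the introduction from Proposition \ref{local}.

\begin{proof}[Proof of Theorem \ref{price}]
Since $u$ has pure type, the equations $du=d^*u=0$ imply $Du=D'u=0$. Let
\[
I(R)=\int_{B(x,R)}|u|^2\,dV .
\]
For $R,\delta>0$, let $f$ be the function of $r$ which equals $1$ for $r\le R$, vanishes for $r\ge R+\delta$, and is affine in between. It has compact support because $X$ is complete. Proposition \ref{local} and Fubini's theorem give
\begin{align*}
mI(R)&\le\frac{2a(R+\delta)}\delta\int_{\{R\le r<R+\delta\}}f\,|u|^2\,dV\\
&=\frac{2a(R+\delta)}{\delta^2}\int_0^\delta\bigl(I(R+t)-I(R)\bigr)\,dt .
\end{align*}
Letting $\delta\to0$, we obtain $mI(R)\le a(R)I'(R)$ at every point where the monotone function $I$ is differentiable. If $R_1<R_2$ and $I(R_1)>0$, then $\log I$ is nondecreasing on $[R_1,R_2]$, and so
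\[
\log I(R_2)-\log I(R_1)\ge\int_{R_1}^{R_2}\frac{I'(t)}{I(t)}\,dt\ge m\int_{R_1}^{R_2}\frac{dt}{a(t)} .
\]
If $I(R_1)=0$, there is nothing to prove.
\end{proof}

\begin{example}\label{growth}
Let $0\le k<n$ and $m=n-k$. A holomorphic form with constant coefficients is closed and coclosed for every K\"ahler metric on a domain, by the K\"ahler identities.

(1) On $\B^n$ we have $c=1/2$ and $|z|=\tanh r$. The form $u=dz_1\wedge\cdots\wedge dz_k$ satisfies $|u|^2\le C(1-|z|^2)^k$, and the volume density is $(1-|z|^2)^{-n-1}$. Hence $I(R)\le C'e^{2mR}=C'e^{mR/c}$ for $R\ge1$.

(2) The product $\C^m\times\B^k$ has nonpositive sectional curvature, so $a(r)=r/2$ is admissible by Lemma \ref{primitive}. Let $u$ be the pull-back of $dz_1\wedge\cdots\wedge dz_k$ from $\B^k$. This form is square integrable on $\B^k$, so $I(R)\le CR^{2m}$.

In both cases the growth rate in Theorem \ref{price} is attained. The Hodge star operator gives the corresponding examples in degree $2n-k$.
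\end{example}

\begin{proof}[Proof of Corollary \ref{betti}]
Put $m=|n-k|$ and $R=R(M)$. By elliptic regularity and the compactness of $M_0$, there is a constant $C_0$ such that
\[
|u(x)|^2\le C_0\int_{B(x,1)}|u|^2\,dV
\]
for every $x\in\widetilde M_0$ and every form $u$ on $\widetilde M_0$ with $\Delta u=0$.

Let $u$ be a harmonic $(p,q)$-form on $M$ with $p+q=k$. Its lift to $\widetilde M_0$ is closed and coclosed, and the integral of $|u|^2$ over any ball of radius $R$ is at most $\|u\|^2_{L^2(M)}$. We apply Theorem \ref{price} at each point $x$. In case (1) we take $a=c$. In case (2) we take $a(r)=r/2$, using the primitive of Lemma \ref{primitive} centered at $x$. This gives
\[
\sup_M|u|^2\le C_0\,\epsilon\,\|u\|^2_{L^2(M)},
\]
where $\epsilon=e^{-m(R-1)/c}$ in case (1) and $\epsilon=R^{-2m}$ in case (2).

Let $u_1,u_2,\dots$ be an orthonormal basis of the harmonic $(p,q)$-forms on $M$, and let $\ell$ be the rank of $\Lambda^{p,q}T^*M$. Evaluation at a point $x$ is a linear map of rank at most $\ell$, and its squared operator norm is at most $C_0\epsilon$. Hence $\sum_j|u_j(x)|^2\le\ell C_0\epsilon$. Integrating over $M$ and summing over $p+q=k$, we obtain
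\[
b_k(M)\le\binom{2n}{k}C_0\,\epsilon\,N\operatorname{Vol}(M_0),
\]
which proves (1) and (2).

For optimality we may assume $k<n$, by Poincar\'e duality. Let $M_0=T\times\Sigma^k$, where $T$ is a flat complex torus of dimension $m$ and $\Sigma$ is a compact hyperbolic curve. Let $T_j\to T$ be the covering given by multiplication by $j$. It has degree $j^{2m}$, and $R(T_j)=jR(T)$. Since $\pi_1(\Sigma)$ is residually finite, there is a covering $\Sigma_j\to\Sigma$ of some finite degree $d_j$ with $R(\Sigma_j)\ge jR(T)$. The covering $M_j=T_j\times\Sigma_j^k$ has degree $N_j=j^{2m}d_j^k$, and $R(M_j)=jR(T)$. By the K\"unneth formula,
\[
b_k(M_j)\ge b_1(\Sigma_j)^k\ge d_j^k=R(T)^{2m}\,N_j\,R(M_j)^{-2m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{hardy}]
Put $m=|n-k|$, and take $\theta$ from Lemma \ref{primitive}, so that $|\theta|\le r/2$. For $\varepsilon>0$, the function $f=(r^2+\varepsilon^2)^{-1/2}$ satisfies
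\[
f|\theta|\le\tfrac12,\qquad2f\,|df|\,|\theta|\le\frac{r^2}{(r^2+\varepsilon^2)^2}\le f^2 .
\]
By Proposition \ref{local}, the Cauchy--Schwarz inequality and \eqref{energy},
\[
(m-1)\|fu\|^2\le\tfrac12\|fu\|\bigl(\|Du\|+\|D'u\|\bigr)=\|fu\|\bigl(\|du\|^2+\|d^*u\|^2\bigr)^{1/2}.
\]
The inequality follows on letting $\varepsilon\to0$.

For optimality we may assume $k<n$, using the Hodge star operator. Suppose that the inequality holds on $X=\C^m\times\B^k$ with a constant $\kappa$ in place of $(m-1)^2$. By density and Fatou's lemma, it holds on the whole form domain of $\Delta$. Let $u$ be the form of Example \ref{growth}(2), normalized to have $L^2$ norm one on $\B^k$. For a real function $\phi\in C^\infty_c(\C^m)$, put $v_T=\phi(\zeta/T)\,u$, where $\zeta$ is the variable in $\C^m$. By \eqref{symbol},
\[
\|Dv_T\|^2=T^{2m-2}\int_{\C^m}|d\phi|^2 .
\]
Measure $r$ from the origin. Then $r^2=|\zeta|^2+r_1^2$, where $r_1$ is the distance from the origin in $\B^k$. After the substitution $\zeta\mapsto T\zeta$, monotone convergence gives
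\[
\lim_{T\to\infty}T^{2-2m}\int_X\frac{|v_T|^2}{r^2}\,dV=\int_{\C^m}\frac{\phi^2}{|\zeta|^2}.
\]
Hence $\kappa$ is an admissible constant in the classical Hardy inequality on $\R^{2m}$, whose optimal constant is $(m-1)^2$.
\end{proof}

\end{document}
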